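\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Cycles of words in random permutations: a short proof]{Cycles of words in random permutations with restricted cycle lengths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poiss}{\operatorname{Poisson}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}

\begin{document}

\begin{abstract}
Let $\sigma_n$ be a fixed word $w$ in independent random permutations of $n$ points, each uniform among the permutations whose cycle lengths lie in a prescribed set. Benaych-Georges showed that the short cycles of $\sigma_n$ are governed by the order of $w$ in a free product of cyclic groups. If this order is finite, it is the length of the cycle through almost every point. If it is infinite then, with a restriction for powers of a single letter, the mean number of $l$-cycles is asymptotically at least $1/l$. We give a short elementary proof, in which cycles are produced by closing a trajectory with one transposition. We also give short proofs of his limit laws for the cycle counts.
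\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}
In a large uniform permutation, the numbers of cycles of lengths $1,2,\ldots$ are approximately independent Poisson variables with means $1,1/2,\ldots$ Nica \cite{Ni} found the same Poisson limits for a word in independent uniform permutations, provided that the word is not a power. Neagu \cite{Ne} established the asymptotic freeness of random permutations with restricted cycle lengths, and Benaych-Georges \cite{BG} studied the short cycles of words in such permutations. The purpose of this text is to prove the theorems of \cite{BG} by direct counting.

The model is as follows. Let $A_1,\ldots,A_k$ be nonempty sets of positive integers, all different from $\{1\}$, and assume that for each $i$,
\begin{equation}\label{hyp}
A_i\text{ is finite}\qquad\text{or}\qquad\sum_{j\geq1,\ j\notin A_i}\frac1j<\infty .
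\end{equation}
Write $\Sy_n(A)$ for the set of permutations of $[n]=\{1,\ldots,n\}$ with all cycle lengths in $A$. Let $s=(s_1,\ldots,s_k)$ be uniform on
$$\Omega_n=\Sy_n(A_1)\times\cdots\times\Sy_n(A_k),$$
where $n$ tends to infinity through the values for which $\Omega_n\neq\emptyset$. Given a word $w$ in $g_1^{\pm1},\ldots,g_k^{\pm1}$, substituting $s_i$ for $g_i$ gives a permutation $\sigma_n=w(s)$. We are interested in its number $N_l(\sigma_n)$ of cycles of length $l$.

\subsection{The order of $w$ in a quotient of the free group}
Put $d_i=\sup A_i\in\{2,3,\ldots,\infty\}$ and
$$\Gamma=\langle g_1,\ldots,g_k\mid g_i^{d_i}=1\text{ whenever }d_i<\infty\rangle .$$
The main result of \cite[Th.~3.4 and 3.6]{BG} is the following alternative, which covers every word. We prove it as Theorems \ref{infinite} and \ref{finite}.
\begin{itemize}
\item[-] If $w$ has finite order $d$ in $\Gamma$, then $N_d(\sigma_n)/n\to1/d$ and $N_l(\sigma_n)/n\to0$ for $l\neq d$, in $L^p$ for every $p<\infty$.
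\item[-] If $w$ has infinite order in $\Gamma$, then $\liminf\E N_l(\sigma_n)\geq1/l$. Here $l$ is arbitrary, unless $w$ is conjugate in $\Gamma$ to some $g_i^\alpha$, in which case one requires $l|\alpha|\in A_i$.
\end{itemize}

The substantial part is the second one, and the idea of our proof is this. Start from a random point $x$ and follow the reduced form of $w^l$, ending at a point $y$. The trajectory is almost always self-avoiding, and modifying one of the $s_i$ by the transposition $(x\,y)$ closes it up. In this way almost every pair $(s,x)$ produces a tuple with a marked point on an $l$-cycle. The operation can be undone if $y$ is known, so it is at most $n$-to-one. Hence on average at least $1-o(1)$ points lie on $l$-cycles.

\subsection{Limit laws for the $N_l(\sigma_n)$}
The remaining theorems of \cite{BG} give the joint limit law of the cycle counts. It is the same as for a uniform permutation when all the $A_i$ are infinite and $w$ is cyclically reduced, of length at least two and not a power \cite[Th.~3.7]{BG}. This also holds for $w=g_1\cdots g_k$ with $k\geq2$ \cite[Th.~3.8]{BG}, apart from products of two involutions, which have another limit \cite[Th.~3.12]{BG}. We obtain the first two results together from Theorem \ref{poisson}, and the third as Theorem \ref{invol}.

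\subsection{Comments on the proofs and on earlier work}
a) In \cite{BG}, $\E N_l(\sigma_n)$ is expanded as a sum over the quotients of a colored graph. The terms are evaluated with the results of \cite{Ne}, which rest on Hayman's saddle point method, and a large enough term is constructed by a long double induction on extensions of graphs \cite[Sect.~2.2]{BG}. Our proof of the alternative uses none of these three steps. It consists of Lemmas \ref{one}, \ref{safe} and \ref{avoid} and the transposition argument.

b) The closest later works are those of Puder and Zimhoni \cite{PZ} and of Kammoun and Ma\"ida \cite{KM}. The first determines exact limits for uniform actions of free products, using covering spaces and M\"uller's asymptotic enumeration of actions of finite groups. In our setting it applies when each $A_i$ is the set of divisors of $d_i$ or the set of all positive integers; in general $s$ is not an action of $\Gamma$. The second proves Poisson limits for conjugation invariant permutations with few short cycles. This includes \cite[Th.~3.7]{BG}, and \cite[Th.~3.8]{BG} when all $d_i\geq3$. Neither paper covers the alternative for all words and all sets satisfying \eqref{hyp}.

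c) Several ingredients are borrowed. Counting by reversible local modifications is the switching method for random regular graphs (see \cite{W}). Lemma \ref{one} is a weak form of estimates in \cite{Ne,BG2}; the point is that this form suffices and has an elementary proof. Lemma \ref{avoid} is a familiar form of asymptotic freeness \cite{Ne,CD}. Section \ref{secpoisson} follows the moment scheme of Nica, as simplified by Linial and Puder \cite{LP}. The exponent $\chi$ appearing there is the Neagu characteristic of \cite{BG}, and we shorten its analysis by distributing it over the vertices, as one does for an Euler characteristic. The description of pairs of involutions in Section \ref{secinvol} is classical, and Lugo \cite{L} used it for the same purpose.

We take for granted three textbook facts, each recalled where it is used: the normal form theorem for free products, the exponential formula, and the method of factorial moments.

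\subsection{Notation}
Permutations act on the left, $|u|$ is the number of letters of a word $u$, and $(n)_r=n(n-1)\cdots(n-r+1)$. We set $1/\infty=0$, and $\Poiss(0)$ is the point mass at $0$. An event is \emph{likely} if its probability tends to $1$. Implied constants may depend on everything except $n$.

\section{Preliminaries on words and on restricted cycle lengths}

\subsection{Words in a free product of cyclic groups}\label{words}
A \emph{syllable of index $i$} is a word $g_i^\alpha$, where $\alpha\neq0$ and, if $d_i<\infty$, $\alpha$ is not a multiple of $d_i$. A product of syllables is \emph{alternating} if consecutive syllables have different indices. The normal form theorem \cite[Ch.~IV, \S1]{LS} says that a nonempty alternating product is nontrivial in $\Gamma$.

Choose a product $v$ of as few syllables as possible which is conjugate to $w$ in $\Gamma$. By minimality, $v$ is of one of three types:
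\begin{itemize}
\item[(0)] $v$ is empty, or is a syllable $g_i^\alpha$ with $d_i<\infty$;
\item[(i)] $v$ is an alternating product of at least two syllables, of which the first and the last have different indices;
\item[(ii)] $v$ is a syllable $g_i^\alpha$ with $d_i=\infty$.
\end{itemize}
The order of $w$ in $\Gamma$ is finite for type (0) and infinite for the other two.

\subsection{Cycles of a single permutation}

\begin{lem}\label{one}
Let $A$ be one of the $A_i$, let $d=\sup A$, and let $\pi$ be uniform on $\Sy_n(A)$. Let $L$ be the length of the cycle of $\pi$ through an independent uniform point.
\begin{itemize}
\item[(a)] For all integers $a,r\geq1$, we have $\E [N_a(\pi)^r]=O(n^{ar/d})$.
\item[(b)] If $d<\infty$, then $\Pp(L=d)\to1$. If $d=\infty$, then $\Pp(L\in J)\to0$ for every set $J$ of density zero.
\end{itemize}
\end{lem}

\begin{proof}
Write $N_a=N_a(\pi)$, which vanishes unless $a\in A$. Put $\gamma_n=|\Sy_n(A)|/n!\leq1$, with $\gamma_0=1$ and $\gamma_n=0$ for $n<0$. The number $a^r(N_a)_r$ counts the sequences of $ar$ distinct points which, cut into $r$ blocks of length $a$, list $r$ cycles of $\pi$. Hence, for $a\in A$,
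\begin{equation}\label{fact}
a^r\,\E(N_a)_r=(n)_{ar}\frac{|\Sy_{n-ar}(A)|}{|\Sy_n(A)|}=\frac{\gamma_{n-ar}}{\gamma_n}.
\end{equation}

Suppose that $d<\infty$. The right side of \eqref{fact} depends on $a$ and $r$ only through their product, so
$$a^{dr}\,\E(N_a)_{dr}=d^{ar}\,\E(N_d)_{ar}\leq n^{ar}.$$
Since $N^j\leq2^j(N)_j+(2j)^j$ for all integers $N\geq0$ and $j\geq 1$, we get $\E[N_a^{dr}]=O(n^{ar})$, and Jensen's inequality gives (a). Then $\Pp(L=a)=a\,\E N_a/n\to0$ for $a<d$, which is (b).

Suppose that $d=\infty$. By the exponential formula,
$$\sum_{n\geq0}\gamma_nz^n=\exp\Big(\sum_{a\in A}\frac{z^a}a\Big)=\frac{\Phi(z)}{1-z},\qquad\text{where }\Phi(z)=\exp\Big(-\sum_{j\notin A}\frac{z^j}j\Big).$$
The coefficients of $\Phi$ are absolutely summable by \eqref{hyp}, so their partial sums $\gamma_n$ tend to $\Phi(1)>0$. Thus \eqref{fact} is bounded, which gives (a). Also $\Pp(L=a)\leq1/(n\gamma_n)$ for all $a\in[n]$, which gives (b).
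\end{proof}

\section{Cycles of words in random permutations}

\subsection{Two preliminary lemmas}\label{prelim}
In Sections \ref{prelim} and \ref{growth}, $l\geq1$ is fixed and $(s,x)$ is uniform on $\Omega_n\times[n]$. For any fixed word $u$, the pair $(s,u(s)x)$ is then uniform too.

Let $v$ be as in Section \ref{words}. Conjugating $w$ in the free group does not affect the cycle counts of $w(s)$, so we may assume that $w=v$ in $\Gamma$. This means that in the free group
\begin{equation}\label{rel}
w=v\prod_{j}u_j^{-1}g_{i_j}^{\pm d_{i_j}}u_j
\end{equation}
for finitely many words $u_j$ and indices $i_j$ with $d_{i_j}<\infty$. Fix an integer $R\geq0$ such that $R\geq l|v|+|u_j|$ for all $j$.

Let $B(s)$ be the set of points which, for some $i$ with $d_i<\infty$, lie on a cycle of $s_i$ shorter than $d_i$. Let $G(s)$ be the undirected graph on $[n]$ joining each $z$ to $s_1z,\ldots,s_kz$. A point is \emph{safe for $s$} if no point of $B(s)$ is within distance $R$ of it in $G(s)$.

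\begin{lem}\label{safe}
It is likely that $x$ is safe for $s$. A safe point which lies on an $l$-cycle of $v(s)$ lies on an $l$-cycle of $w(s)$.
\end{lem}

\begin{proof}
At most $(2k+1)^R|B(s)|$ points are unsafe, and $\E|B(s)|=o(n)$ by Lemma \ref{one}(b). Next, let $z$ belong to an $l$-cycle of $v(s)$ containing a safe point. Each $u_j(s)z$ is within distance $R$ of this point, hence outside $B(s)$. So each factor of the product in \eqref{rel} fixes $z$, and $w(s)z=v(s)z$.
\end{proof}

\begin{lem}\label{avoid}
Let $b_m\cdots b_1$ be an alternating product of syllables. Put $x_0=x$ and $x_j=b_j(s)x_{j-1}$. It is likely that $x_0,\ldots,x_m$ are distinct.
\end{lem}

\begin{proof}
We bound the probability that the first repetition occurs at step $j$. Write $b_j=g_i^\alpha$. Since $(s,x_{j-1})$ is uniform, $\Pp(x_j=x_{j-1})$ is the probability that the length of the cycle of $s_i$ through a uniform point divides $\alpha$. This tends to $0$ by Lemma \ref{one}(b).

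It remains to consider the event $x_j\in K$, where $j\geq2$ and $K=\{x_0,\ldots,x_{j-2}\}$. Condition on the values of $x_0,\ldots,x_{j-1}$, assumed distinct. This imposes on $s$ the equations $b_t(s)x_{t-1}=x_t$ for $t<j$. Those which concern $s_i$ involve only points of $K$, because $b_{j-1}$ does not have index $i$. So the conditional law of $s_i$ is invariant under conjugation by the permutations fixing $K$ pointwise, and the conditional probability that $s_i^\alpha z\in K$ is the same for all $z\notin K$. These probabilities add up to at most $|K|$. Each of them, including that of $z=x_{j-1}$, is therefore at most $|K|/(n-|K|)$.
\end{proof}

\subsection{Growth of the cycle counts}\label{growth}

\subsubsection{Words of infinite order in $\Gamma$}

\begin{Th}\label{infinite}
Let $w$ have infinite order in $\Gamma$ and let $l\geq1$. Assume that either
\begin{itemize}
\item[(i)] $w$ is not conjugate in $\Gamma$ to a power of one of the $g_i$, or
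\item[(ii)] $w$ is conjugate in $\Gamma$ to $g_i^\alpha$ (so that $A_i$ is infinite), and $l|\alpha|\in A_i$.
\end{itemize}
Then $\liminf_{n\to\infty}\E N_l(\sigma_n)\geq1/l$.
\end{Th}

\begin{proof}
In case (i) the word $v$ has type (i), and in case (ii) we take $v=g_i^\alpha$. Put $y=v(s)^lx$ and let $\tau$ exchange $x$ and $y$. By Lemma \ref{safe}, it is likely that $x$ and $y$ are both safe for $s$. We discard the pairs $(s,x)$ for which this, or a likely event named in Step 1, fails.

\smallskip
\emph{Step 1. We modify one coordinate of $s$ to get $s'\in\Omega_n$ such that $x$ lies on an $l$-cycle of $v(s')$.}

In case (i), $v^l$ is an alternating product $b_m\cdots b_1$, and it is likely that the points $x=x_0,x_1,\ldots,x_m=y$ of Lemma \ref{avoid} are distinct. Let $i$ be the index of $b_m$, and put
$$s_i'=\tau s_i\tau\in\Sy_n(A_i).$$
Follow the trajectory of $x$ with $s'$ in place of $s$. The first step is unchanged, as $b_1$ does not have index $i$. Steps $2,\ldots,m-1$ are unchanged, as $\tau$ fixes $x_1,\ldots,x_{m-1}$. The last step now ends at $\tau y=x$. Since $x_0,\ldots,x_{m-1}$ are distinct, the cycle of $v(s')$ through $x$ has length exactly $l$.

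In case (ii) we may assume $\alpha>0$, because inverting $s_i$ preserves the law of $s$. Put $p=l\alpha$, so that $y=s_i^px$, and let $L$ be the length of the cycle of $s_i$ through $x$. The complement of $A_i$ has density zero by \eqref{hyp}. So by Lemma \ref{one}(b) it is likely that $L-p\in A_i$, and in particular that $L>p$. Put
$$s_i'=\tau s_i.$$
This cuts the cycle into one of length $p$ through $x$ and one of length $L-p$ through $y$. Hence $s_i'\in\Sy_n(A_i)$, and $x$ lies on an $l$-cycle of $(s_i')^\alpha$.

\smallskip
\emph{Step 2. The point $x$ lies on an $l$-cycle of $w(s')$.}

We have $B(s')=B(s)$: in case (i) because $x,y\notin B(s)$, and in case (ii) because $d_i=\infty$. Moreover, $G(s)$ and $G(s')$ become the same graph when $x$ and $y$ are identified, so distances from the set $\{x,y\}$ are the same in both. Thus $x$ is safe for $s'$, and Lemma \ref{safe} applies.

\smallskip
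\emph{Step 3. Counting.}

The map $(s,x)\mapsto(s',x,y)$ is defined on $(1-o(1))\,n|\Omega_n|$ pairs. It is one-to-one, since $s'$ and $\tau$ determine $s$. For a given $s'$, there are at most $lN_l(w(s'))$ possible points $x$ and at most $n$ possible points $y$. Therefore
$$(1-o(1))\,n|\Omega_n|\leq n\sum_{s'\in\Omega_n}lN_l(w(s'))=n|\Omega_n|\;l\,\E N_l(\sigma_n),$$
which proves the theorem.
\end{proof}

\subsubsection{Words of finite order in $\Gamma$}

\begin{Th}\label{finite}
Let $w$ have finite order $d\geq1$ in $\Gamma$. Then $N_d(\sigma_n)/n\to1/d$, and $N_l(\sigma_n)/n\to0$ for each $l\neq d$, in $L^p$ for every $p\in[1,\infty)$.
\end{Th}

\begin{proof}
Either $v$ is empty and $d=1$, or $v=g_i^\alpha$ and $d=d_i/\gcd(\alpha,d_i)$. In both cases every point outside $B(s)$ lies on a $d$-cycle of $v(s)$. By Lemma \ref{safe}, applied with $l=d$, the variable $Y=1-dN_d(\sigma_n)/n$ satisfies $\E Y\to0$. As $0\leq Y\leq1$, also $\E[Y^p]\to0$. Finally, $N_l(\sigma_n)/n\leq Y$ for $l\neq d$.
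\end{proof}

This completes the proof of the alternative.

\subsection{Poisson limits: infinite sets $A_i$, and the word $g_1\cdots g_k$}\label{secpoisson}
We use the method of factorial moments \cite[Th.~6.10]{JLR}: if nonnegative integer variables $Z_1,\ldots,Z_q$, depending on $n$, satisfy $\E\prod_j(Z_j)_{r_j}\to\prod_j\lambda_j^{r_j}$ for all $r_1,\ldots,r_q\geq0$, then their joint law converges to $\bigotimes_j\Poiss(\lambda_j)$.

Let $f$ be a partial injection of a finite set $X$ of positive integers. Its arrows $z\to f(z)$ split $X$ into cycles and paths, an isolated point being a path.

\begin{lem}\label{ext}
Let $\pi$ and $d$ be as in Lemma \ref{one}. If $f$ has $e$ arrows, and $c$ points on cycles, then
$$\Pp(\pi\text{ extends }f)=O(n^{-e+c/d}).$$
If $c=0$ and no path has more than $d$ points, this probability is $(1+o(1))\,n^{-e}$.
\end{lem}

\begin{proof}
By conjugation invariance, the probability is $\E M/(n)_{|X|}$, where $M$ is the number of injections $X\to[n]$ carrying the arrows of $f$ to arrows of $\pi$. Such an injection is determined by the image of one point of each path and of each cycle. There are $|X|-e$ paths, with at most $n$ choices each, and at most $aN_a(\pi)$ choices for a cycle of length $a$. H\"older's inequality and Lemma \ref{one}(a) give the bound.

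For the second claim, send the first points of the paths to independent uniform points, and continue along $\pi$. It is likely that the resulting map is injective on each path, by Lemma \ref{one}(b). Two points on different paths have the same image with probability $1/n$. So $\E M\sim n^{|X|-e}$.
\end{proof}

If $d_i=2$ then $s_i$ is an involution, and from now on we regard $g_i^{-1}$ as the same letter as $g_i$ in that case. Write $w=h_m\cdots h_1$ as a product of letters, and extend $(h_t)$ to $t\in\Z$ with period $m$.

\begin{Th}\label{poisson}
Assume that:
\begin{itemize}
\item[(H1)] for each $t$, either $h_t$ and $h_{t+1}$ have different indices, or they are equal and their index $i$ satisfies $d_i=\infty$;
\item[(H2)] $m\geq2$, and $m$ is the least period of $(h_t)$;
\item[(H3)] there is no $r$ such that $h_{r-t}=h_t^{-1}$ for all $t$.
\end{itemize}
Then for every $q\geq1$, $(N_1(\sigma_n),\ldots,N_q(\sigma_n))$ converges in law to $\bigotimes_{l=1}^q\Poiss(1/l)$.
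\end{Th}

\begin{proof}
Fix $r_1,\ldots,r_q\geq0$. We must show that $W=\prod_l l^{r_l}(N_l(\sigma_n))_{r_l}$ has mean tending to $1$. Let $V$ be a disjoint union of circles, with $r_l$ copies of $\Z/lm\Z$ for each $l$. Every $t\in V$ has a residue modulo $m$, hence a letter $h_t$. Now $W$ counts the lists of distinct cycles of $\sigma_n$, $r_l$ of them of length $l$, each with a marked point. Following the marked points letter by letter, we see that $W$ is the number of maps $x:V\to[n]$ which take distinct values at distinct points with the same residue, and which satisfy
\begin{equation}\label{traj}
x(t)=h_t(s)\,x(t-1)\qquad\text{for all }t\in V.
\end{equation}

We sort these maps by their partition of $V$ into level sets. There are finitely many partitions. For each one that occurs for some $n$ and $s$, fix a map $x$ realizing it, with image $X$. The equations \eqref{traj} say that each $s_i$ extends a certain partial injection $f_i$ of $X$: step $t$ gives the arrow $x(t-1)\to x(t)$ if $h_t=g_i$, and the opposite arrow if $h_t=g_i^{-1}\neq g_i$. Let $f_i$ have $e_i$ arrows, and $c_i$ points on cycles. By Lemma \ref{ext}, the contribution of the partition to $\E W$ is
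$$(n)_{|X|}\prod_i\Pp(s_i\text{ extends }f_i)=O(n^\chi),\qquad\text{where }\chi=|X|-\sum_i\Big(e_i-\frac{c_i}{d_i}\Big).$$

\emph{The partition into singletons contributes $1+o(1)$.} By (H1) and (H2), $w$ involves at least two indices. So if $x$ is injective, no $f_i$ has a cycle and $\sum_ie_i=|V|=|X|$. By (H1), the paths of $f_i$ have at most two points when $d_i<\infty$. The second claim of Lemma \ref{ext} applies.

It remains to show that $\chi\geq0$ forces $x$ to be injective. For $z\in X$, let $D(z)$ be the set of letters read on leaving $z$, forwards or backwards:
$$D(z)=\bigcup_{t\,:\,x(t)=z}\{h_{t+1},h_t^{-1}\}.$$
By (H1), each pair in this union consists of two distinct letters.

\emph{If $\chi\geq0$, then $|D(z)|=2$ for all $z$.} Define
$$\omega_i(z)=\begin{cases}
0&\text{if $z$ meets no arrow of $f_i$,}\\
1/2&\text{if $z$ is an end of a path of $f_i$ with at least one arrow,}\\
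1&\text{if $z$ is an interior point of a path of $f_i$,}\\
1-1/d_i&\text{if $z$ lies on a cycle of $f_i$.}
\end{cases}$$
Then $\sum_z\omega_i(z)=e_i-c_i/d_i$, so that
$$\chi=\sum_{z\in X}\Big(1-\sum_i\omega_i(z)\Big).$$
If $D(z)$ contains a letter of index $i$, then $\omega_i(z)\geq1/2$. If it contains two, then $d_i\geq3$ and $f_i$ has arrows both into and out of $z$, so $\omega_i(z)\geq1-1/d_i>1/2$. By (H1), the letters of one pair $\{h_{t+1},h_t^{-1}\}$ have either different indices or a common index $i$ with $d_i=\infty$. Either way, $\sum_i\omega_i(z)\geq1$. A third letter in $D(z)$ makes this inequality strict, since it either brings in a new index or raises one of the two bounds $1/2$. This proves the claim.

\emph{If $|D(z)|=2$ for all $z$, then $x$ is injective.} Suppose that $x(t)=x(t')$, so that $\{h_{t+1},h_t^{-1}\}=\{h_{t'+1},h_{t'}^{-1}\}$. Walk forwards from $t$, and walk from $t'$ in the direction which begins with the same letter $h=h_{t+1}$. By \eqref{traj}, the two walks reach points with the same image $z$. Both continue with the unique letter of $D(z)$ other than $h^{-1}$, and by induction they read the same letters forever. By (H3) the second walk cannot be going backwards. So $t$ and $t'$ have the same residue by (H2), and therefore $t=t'$.
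\end{proof}

\begin{cor}
The conclusion of Theorem \ref{poisson} holds in each of the following cases:
\begin{itemize}
\item[(a)] all the $A_i$ are infinite, and $w$ is cyclically reduced, of length at least $2$, and not a power of a shorter word;
\item[(b)] $w=g_1\cdots g_k$, where either $k>2$, or $k=2$ and $A_1\cup A_2\not\subset\{1,2\}$.
\end{itemize}
\end{cor}

\begin{proof}
In both cases (H1) and (H2) are immediate. Suppose that $h_{r-t}=h_t^{-1}$ for all $t$. In case (a), taking $t=\lfloor r/2\rfloor$ gives $h_t=h_t^{-1}$ or $h_{t+1}=h_t^{-1}$, and both are impossible. In case (b), comparing indices gives $r\equiv2t\pmod k$ for all $t$. Hence $k=2$ and both letters are their own inverses, that is, $d_1=d_2=2$. This was excluded.
\end{proof}

\subsection{Products of two involutions}\label{secinvol}

\begin{Th}\label{invol}
Let $w=g_1g_2$ and $A_1\cup A_2\subset\{1,2\}$. Put $\theta_i=1$ if $1\in A_i$, and $\theta_i=0$ otherwise. For every $q\geq1$, $(N_l(\sigma_n))_{l\leq q}$ converges in law to $(P_l+2Q_l)_{l\leq q}$, where all the $P_l$ and $Q_l$ are independent Poisson variables with
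$$\E Q_l=\frac1{2l},\qquad\E P_l=\begin{cases}\theta_1\theta_2&\text{for odd $l$,}\\(\theta_1+\theta_2)/2&\text{for even $l$.}\end{cases}$$
\end{Th}

The three cases of \cite[Th.~3.12]{BG} are $(\theta_1,\theta_2)=(1,1)$, $(0,0)$ and $(0,1)$.

\begin{proof}
Join $z$ to $s_iz$ by an edge of color $i$ whenever $s_iz\neq z$, for $i=1,2$. The components are circles and segments along which the colors alternate. A circle with $2l$ points carries two $l$-cycles of $s_1s_2$, and a segment with $l$ points carries one. Up to color-preserving isomorphism, the possible components carrying $l$-cycles are:
\begin{itemize}
\item[-] the circle with $2l$ points, which has $2l$ automorphisms;
\item[-] for odd $l$, if $\theta_1\theta_2=1$, the segment containing one fixed point of each $s_i$, which has one automorphism;
\item[-] for even $l$ and each $i$ with $\theta_i=1$, the segment with both ends fixed by $s_i$, which has two automorphisms.
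\end{itemize}
For a type $T$ in this list, let $a_T$ be its number of automorphisms and $Z_T$ the number of components of that type. It suffices to show that the $Z_T$ converge jointly to independent $\Poiss(1/a_T)$ variables.

Take a finite disjoint union consisting of $r_T$ copies of each $T$, with $p$ points in all. Its injections into $[n]$ which respect both involutions are counted by $\prod_Ta_T^{r_T}(Z_T)_{r_T}$. Hence
$$\E\prod_Ta_T^{r_T}(Z_T)_{r_T}=(n)_p\prod_{i=1}^2\frac{|\Sy_{n-p}(A_i)|}{|\Sy_n(A_i)|}.$$
This tends to $1$, as required, because each of the two ratios is asymptotic to $n^{-p/2}$. Indeed, if $A_i=\{2\}$, then $p$ is even and $|\Sy_n(A_i)|=(n-1)|\Sy_{n-2}(A_i)|$. If $A_i=\{1,2\}$, the ratios $\rho_n=|\Sy_n(A_i)|/|\Sy_{n-1}(A_i)|$ satisfy $\rho_1=1$ and $\rho_n=1+(n-1)/\rho_{n-1}$, which gives $\sqrt n\leq\rho_n\leq\sqrt n+1$ by induction, as observed in \cite{CHM}.
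\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} F. Benaych-Georges, \emph{Cycles of free words in several independent random permutations with restricted cycle lengths}, Indiana Univ. Math. J. 59 (2010); arXiv:math/0611500.

\bibitem{BG2} F. Benaych-Georges, \emph{Cycles of random permutations with restricted cycle lengths}, arXiv:0712.1903.

\bibitem{CHM} S. Chowla, I. N. Herstein and W. K. Moore, \emph{On recursions connected with symmetric groups I}, Canad. J. Math. 3 (1951), 328--334.

\bibitem{CD} B. Collins and K. Dykema, \emph{Free products of sofic groups with amalgamation over monotileably amenable groups}, arXiv:1003.1675.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KM} M. S. Kammoun and M. Ma\"ida, \emph{Small cycle structure for words in conjugation invariant random permutations}, arXiv:2204.04759.

\bibitem{LP} N. Linial and D. Puder, \emph{Word maps and spectra of random graph lifts}, Random Structures Algorithms 37 (2010), 100--135.

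\bibitem{L} M. Lugo, \emph{The cycle structure of compositions of random involutions}, arXiv:0911.3604.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Ne} M. G. Neagu, \emph{Asymptotic freeness of random permutation matrices with restricted cycle lengths}, Indiana Univ. Math. J. 56 (2007); arXiv:math/0512067.

\bibitem{Ni} A. Nica, \emph{On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms 5 (1994), 703--730.

\bibitem{PZ} D. Puder and T. Zimhoni, \emph{Local statistics of random permutations from free products}, arXiv:2203.12250.

\bibitem{W} N. C. Wormald, \emph{Models of random regular graphs}, in Surveys in Combinatorics 1999, Cambridge Univ. Press, 239--298.

\end{thebibliography}

\end{document}
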